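\documentclass[10pt,a4paper,twoside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{url}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\M}{\mathfrak{M}}

\title{The primes have sub-Poissonian number variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take the fractional parts $\{\alpha p\}$ over the first $N$ primes, and count how many of them fall in a random arc of length $L/N$. For independent random points the variance of this count is asymptotic to $L$ whenever $L=o(N)$. We show that for the primes, when $L=N^\gamma$ with $0<\gamma<\frac12$, the variance is asymptotic to $(1-\frac\gamma2)L$, in measure with respect to $\alpha$. This is a metric analogue of the Goldston--Montgomery conjecture, with a different constant. For almost every $\alpha$ the matching lower bound holds at all large $N$. The proof combines a large values estimate for the exponential sum over primes with the recently announced zero-free half-plane for Dirichlet $L$-functions.
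\end{abstract}

\maketitle

\section{Introduction}

Let $p_1<p_2<\cdots$ be the primes and let $\alpha\in[0,1]$. We write $\Vert x\Vert$ for the distance from $x$ to the nearest integer. An arc of $\mathbb R/\mathbb Z$ of length $L/N$ contains, on average, $L$ of the points $\alpha p_1,\dots,\alpha p_N$. The fluctuations about this mean are measured by the \emph{number variance}
\[
\Sigma^2(\alpha,L,N):=\int_0^1\Big(\#\Big\{n\leqslant N:\Vert\alpha p_n-x\Vert\leqslant\frac L{2N}\Big\}-L\Big)^2\,dx .
\]
For $N$ independent uniform points and $L=o(N)$, the expected value of the corresponding quantity is $(1+o(1))L$. This behaviour is called \emph{Poissonian}.

Let $F(\alpha,s,N)$ be the pair correlation function, that is, $\frac1N$ times the number of pairs $m\neq n$ with $m,n\leqslant N$ and $\Vert\alpha(p_m-p_n)\Vert\leqslant s/N$. For $L\leqslant N/2$ we have
\[
\Sigma^2(\alpha,L,N)=L+\int_0^L\big(F(\alpha,s,N)-2s\big)\,ds .
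\]
So when $L$ is bounded we are studying pair correlations, and here Walker proved the following.

\begin{Theorem}[{\cite{Wa18}}]\label{walker}
For almost every $\alpha$ there is an $s>0$ for which $F(\alpha,s,N)$ does not tend to $2s$.
\end{Theorem}

The proof finds too many close pairs at certain special values of $N$, which come from very good rational approximations to $\alpha$. It leaves open how the points are distributed at a typical $N$. It also says nothing about arcs which hold a power of $N$ points.

For $L=N^\gamma$ the problem is much more delicate, because the integral of $F$, which has size $L^2$, must be evaluated with error $o(L)$. Li and Yesha \cite{LY24} and Aistleitner and Yesha \cite{AY25} have obtained Poissonian variance at such scales for almost all dilates of sequences with small additive energy. The first $N$ primes have additive energy of order $N^3/\log N$, which is far too large for these results to apply.

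There is a well-known counterpart of the problem on the real line. The variance of the number of primes in a random subinterval of $[1,p_N]$, holding $L=N^\gamma$ primes on average, is conjectured to be $(1-\gamma+o(1))L$. Goldston and Montgomery \cite{GM87} showed that under the Riemann hypothesis this conjecture is equivalent to a strong form of the pair correlation conjecture for the zeros of $\zeta$. It is open for every $\gamma\in(0,1)$. For arithmetic progressions, averaged over the modulus, there is the asymptotic formula of Montgomery and Hooley \cite{Ho75}.

In this paper we determine the number variance of the points $\alpha p$ at all scales below $N^{1/2}$. Put
\[
v(L,N):=1-\frac{\log L}{2\log N}.
\]

\begin{Theorem}[Main Theorem]\label{main}
Let $\varepsilon>0$ be fixed.
\begin{enumerate}[(i)]
\item Uniformly for $1\leqslant L\leqslant N^{1/2-\varepsilon}$,
\[
\int_0^1\min\Big(1,\Big|\frac{\Sigma^2(\alpha,L,N)}{L}-v(L,N)\Big|\Big)\,d\alpha\ll_\varepsilon(\log N)^{-1/3}.
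\]
\item For almost every $\alpha$ we have $\Sigma^2(\alpha,L,N)\geqslant(v(L,N)-o(1))L$ as $N\to\infty$, uniformly for $1\leqslant L\leqslant N^{1/2-\varepsilon}$.
\item If $0<\gamma_1<\gamma_2<\frac12$, then for almost every $\alpha$
\[
\limsup_{N\to\infty}\ \sup_{N^{\gamma_1}\leqslant L\leqslant N^{\gamma_2}}\frac{\Sigma^2(\alpha,L,N)}L=\infty .
\]
\end{enumerate}
\end{Theorem}

In particular, for fixed $0<\gamma<\frac12$ we have
\begin{equation}\label{law}
\frac{\Sigma^2(\alpha,N^\gamma,N)}{N^\gamma}\longrightarrow1-\frac\gamma2
\end{equation}
in measure, and $1-\frac\gamma2$ is the lower limit of the left-hand side for almost every $\alpha$. Summing (i) against $1/(N\log N)$ and applying Kronecker's lemma, we also see that for almost every $\alpha$ the limit \eqref{law} holds along a set of $N$ of logarithmic density one. Part (iii) extends the phenomenon of Theorem \ref{walker} to polynomial scales, and shows that (ii) cannot be strengthened to an equality.

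The constant in \eqref{law} comes from the way in which the $L^2$ mass of the exponential sum over primes is divided among values of different sizes. Throughout the paper we write
\[
X:=p_N,\qquad S(\theta)=S_N(\theta):=\sum_{p\leqslant X}e(p\theta).
\]

\begin{Theorem}\label{mass}
Let $\varepsilon>0$ be fixed. Uniformly for $1\leqslant K\leqslant N^{1/2-\varepsilon}$,
\[
\int_0^1\min\Big(|S(\theta)|^2,\frac{N^2}K\Big)\,d\theta=N\Big(1-\frac{\log K}{2\log N}+O_\varepsilon\Big(\frac{\log\log N}{\log N}\Big)\Big).
\]
\end{Theorem}

The deficit on the right is the contribution of the major arcs, whose mean square was studied by Goldston \cite{Go00}. The point of the theorem is that all other values of $|S|$ above $N^{3/4+\varepsilon}$ carry negligible mass. Vinogradov's pointwise bound reaches only down to $N^{4/5+\varepsilon}$, and $\frac34$ is the exponent which the generalised Riemann hypothesis gives pointwise.

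Theorems \ref{main} and \ref{mass} rely on the zero-free half-plane of the recent preprint \cite{OA26}. It is stated as Theorem \ref{zerofree} below, and is used once, in Lemma \ref{arcs}. A reader who does not wish to use that preprint should regard the two theorems as conditional on that statement. We expect \eqref{law} to hold for all $\gamma<1$, but we have not been able to prove it for $\gamma\geqslant\frac12$. We can prove an upper bound in the whole range, using nothing beyond the prime number theorem.

\begin{Theorem}\label{upper}
Let $0<\gamma<1$ and $L=N^\gamma$. There are sets $G_N\subset[0,1]$, of measure $1-o(1)$, such that
\[
\int_{G_N}\frac{\Sigma^2(\alpha,L,N)}L\,d\alpha\leqslant1-\frac\gamma2+o(1).
\]
In particular $\Sigma^2(\alpha,L,N)/L$ does not tend to $1$ in measure.
\end{Theorem}

\section{Proof of Theorem \ref{mass}}

By the large sieve, the set on which $|S|^2>N^2/K$ is covered by about $K$ intervals of length $1/X$. We must show that such a set, once the major arcs are removed, carries very little of the mass of $S$. We sort the intervals according to the denominator of a rational approximation. Some denominators have nearly their full share of intervals. There can only be a few of these, so zero-density estimates apply to them well beyond the range in which one could treat all denominators together. For the other denominators we use bilinear forms, and this leads to counting solutions of $\Vert m\theta-m'\theta'\Vert\leqslant M/X$ with $m,m'$ of size $M$. Relations of this kind between large frequencies were used by Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT20} and by Pandey and Radziwi\l\l{} \cite{PR23} in the setting of multiplicative functions.

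We quote two results on zeros. Let $N(\sigma,T,\chi)$ be the number of zeros $\rho$ of $L(s,\chi)$ with $\operatorname{Re}\rho\geqslant\sigma$ and $|\operatorname{Im}\rho|\leqslant T$.

\begin{Theorem}[{\cite{OA26}}]\label{zerofree}
There is an absolute constant $\sigma_0<1$ such that no Dirichlet $L$-function, including $\zeta$, has a zero with real part greater than $\sigma_0$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorems 12.1 and 12.2]{Mo71}, \cite[Theorem 1]{Ju77}}]\label{density}
Let $q,Q\geqslant1$ and $T\geqslant2$, and let $\sum^*$ denote a sum over primitive characters. For $\frac12\leqslant\sigma\leqslant\frac45$,
\begin{align}
\sum_{\chi\bmod q}N(\sigma,T,\chi)&\ll(qT)^{\frac52(1-\sigma)}(\log qT)^{O(1)},\label{d1}\\
\sum_{q\leqslant Q}\ \sideset{}{^*}\sum_{\chi\bmod q}N(\sigma,T,\chi)&\ll(Q^2T)^{\frac52(1-\sigma)}(\log QT)^{O(1)}.\label{d2}
\end{align}
For $\frac45\leqslant\sigma\leqslant1$ and any $\kappa>0$,
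\begin{equation}\label{d3}
\sum_{q\leqslant Q}\ \sideset{}{^*}\sum_{\chi\bmod q}N(\sigma,T,\chi)\ll_\kappa(Q^2T)^{(2+\kappa)(1-\sigma)}.
\end{equation}
\end{Theorem}

In this section $0<\varepsilon<\frac1{10}$ is fixed, $\delta:=\varepsilon/4$ and $\eta:=\varepsilon/100$. We assume that $X$ is large. Implied constants may depend on $\varepsilon$, and $c$ denotes a positive constant, depending on $\varepsilon$, which may change from line to line.

Let $g_0$ be a smooth function supported on $[X^{1-\eta},X]$, which increases from $0$ to $1$ on $[X^{1-\eta},2X^{1-\eta}]$, decreases from $1$ to $0$ on $[X-X^{1-\eta},X]$, and equals $1$ in between. Put $g(x):=g_0(x)/\log x$. We may arrange that $g^{(k)}\ll_kX^{k(\eta-1)}$ for all $k$. Define
\[
S_g(\theta):=\sum_n\Lambda(n)g(n)e(n\theta),\qquad I(\beta):=\int g(x)e(\beta x)\,dx .
\]
Parseval's identity, and the fact that $g$ has total variation $O(1/\log X)$, give
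\begin{equation}\label{smooth}
\int_0^1|S-S_g|^2\ll X^{1-\eta},\qquad |I(\beta)|\ll\frac{X}{\max(1,X|\beta|)\log X}.
\end{equation}

Our first lemma deals with a thin set of denominators.

\begin{Lemma}\label{arcs}
Let $Q,U\geqslant1$, and let $\mathcal Q$ be a set of $J\geqslant1$ integers in $[Q,2Q)$, where $JQU\leqslant X^{1/2-\varepsilon/2}$. Then
\[
\sum_{q\in\mathcal Q}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\int_{|\beta|\leqslant3U/X}\Big|S_g\Big(\frac aq+\beta\Big)-\frac{\mu(q)}{\varphi(q)}I(\beta)\Big|^2d\beta\ll X^{1-c}.
\]
\end{Lemma}

\begin{proof}
For a primitive character $\chi$, let $E(\chi,\beta)$ denote $\sum_n\Lambda(n)\chi(n)g(n)e(n\beta)$, with $I(\beta)$ subtracted if $\chi$ is trivial. We expand $e(an/q)$ in characters modulo $q$. The terms with $(n,q)>1$ contribute $O(\log^2X)$ to any of the sums over $n$. If $\chi$ is induced by the primitive character $\chi^*$ of conductor $r(\chi)$, then its Gauss sum has modulus at most $r(\chi)^{1/2}$. By orthogonality, the sum over $a$ of the integrand is therefore
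\[
\ll\sum_{\chi\bmod q}\frac{r(\chi)}{\varphi(q)}|E(\chi^*,\beta)|^2+qX^{o(1)}.
\]
For each $r$ we have $\sum_{q<2Q,\,r\mid q}r/\varphi(q)\leqslant X^{o(1)}$. Let $\mathcal X$ be the set of primitive characters whose conductor divides an element of $\mathcal Q$. The quantity in the lemma is then
\begin{equation}\label{tochars}
\ll1+X^{o(1)}\sum_{\chi\in\mathcal X}\int_{|\beta|\leqslant3U/X}|E(\chi,\beta)|^2\,d\beta .
\end{equation}

The explicit formula gives
\[
E(\chi,\beta)=-\sum_\rho\int g(x)e(\beta x)x^{\rho-1}\,dx+O(1),
\]
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$. After $k$ integrations by parts, the term corresponding to $\rho$ is $O_k(X(UX^\eta/|\operatorname{Im}\rho|)^k)$. So we may restrict to $|\operatorname{Im}\rho|\leqslant T:=UX^{2\eta}$. The errors $O(1)$ contribute $O(1)$ to \eqref{tochars}, as $|\mathcal X|\leqslant2JQ$. By Plancherel's theorem, the square of the truncated sum has integral at most
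\[
\int_1^X\Big|\sum_\rho x^{\rho-1}\Big|^2dx\ll\log X\sum_{\rho,\rho'}\frac{\max(1,X^{\operatorname{Re}(\rho+\rho')-1})}{1+|\operatorname{Im}(\rho-\rho')|}\ll X^{o(1)}\sum_\rho\max(1,X^{2\operatorname{Re}\rho-1}).
\]
Here we used that there are $O(\log X)$ zeros with imaginary part in any unit subinterval of $[-T,T]$. Write $\mathcal N(\sigma):=\sum_{\chi\in\mathcal X}N(\sigma,T,\chi)$. The zeros are symmetric about the critical line, so it remains to show that
\begin{equation}\label{goal}
\mathcal N(\sigma)\ll X^{2(1-\sigma)-c}\qquad(\tfrac12\leqslant\sigma\leqslant1).
\end{equation}

Put $y:=1-\sigma$ and $QT=X^b$. Then $JX^b\leqslant X^{1/2-\varepsilon/4}$ and $Q^2T\leqslant X^{2b}$.

Suppose first that $\sigma\geqslant\frac45$. By \eqref{d3} with $\kappa=\varepsilon/2$ we have $\mathcal N(\sigma)\ll X^{(2-\varepsilon/2)y}$. By Theorem \ref{zerofree} we have $\mathcal N(\sigma)=0$ unless $y\geqslant1-\sigma_0$, and \eqref{goal} follows.

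Now suppose that $y\geqslant\frac15$. If $b\leqslant\frac13$ then \eqref{d2} gives $\mathcal N(\sigma)\leqslant X^{5y/3+o(1)}$, and $\frac{5y}3\leqslant2y-\frac1{15}$. If $\frac13\leqslant b\leqslant\frac12$ we instead apply \eqref{d1} to each $q\in\mathcal Q$, obtaining
\[
\mathcal N(\sigma)\leqslant X^{\frac12-b+\frac52by+o(1)}.
\]
The exponent is linear in $b$. At the two endpoints it equals $\frac16+\frac{5y}6$ and $\frac{5y}4$, and both of these are at most $2y-\frac1{15}$. This proves \eqref{goal}.
\end{proof}

For $R\geqslant1$, let $\M(R)$ be the set of $\theta\in\mathbb R/\mathbb Z$ such that $\Vert q\theta\Vert\leqslant R/X$ for some positive integer $q\leqslant R$. Its measure is at most $2R^2/X$.

\begin{Lemma}\label{major}
If $1\leqslant R^2\leqslant X^{1/2-\varepsilon/2}$, then
\[
\int_{\M(R)}|S|^2=\frac{N(\log R+O(1))}{\log X}.
\]
\end{Lemma}

\begin{proof}
The set $\M(R)$ is the disjoint union of the arcs $|\theta-a/q|\leqslant R/(qX)$ with $q\leqslant R$ and $(a,q)=1$. Apply Lemma \ref{arcs} to each dyadic range of $q$, with $U=R/Q$. Together with \eqref{smooth} and the Cauchy--Schwarz inequality, this gives
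\[
\int_{\M(R)}|S|^2=\sum_{q\leqslant R}\frac{\mu(q)^2}{\varphi(q)}\int_{|\beta|\leqslant R/(qX)}|I(\beta)|^2\,d\beta+O(X^{1-c}).
\]
By Plancherel's theorem and \eqref{smooth}, the inner integral is
\[
\frac X{\log^2X}\Big(1+O\Big(\frac1{\log X}+\frac qR\Big)\Big).
\]
The lemma now follows from the prime number theorem and the estimates $\sum_{q\leqslant R}\mu(q)^2/\varphi(q)=\log R+O(1)$ and $\sum_{q\leqslant R}q/\varphi(q)\ll R$.
\end{proof}

We come to the key proposition. By a \emph{cell} we mean one of the $X$ intervals $[j/X,(j+1)/X)$ which partition $[0,1)$.

\begin{Proposition}\label{sparse}
Let $K\leqslant X^{1/2-\varepsilon}$ and $R\geqslant1$. Let $\Theta$ be a measurable set which meets at most $K$ cells and is disjoint from $\M(R)$. Then
\[
\int_\Theta|S|^2\ll X^{1-c}+\frac{KX}{R^2}.
\]
\end{Proposition}

\begin{proof}
By \eqref{smooth} we may replace $S$ by $S_g$. For each cell $C$ meeting $\Theta$, choose a point $\theta\in C\cap\Theta$ at which $|S_g|$ is at least half its supremum over $C\cap\Theta$. Using Dirichlet's theorem, fix for each chosen point a representation
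\begin{equation}\label{dirichlet}
\theta=\frac aq+\beta,\qquad(a,q)=1,\qquad q\leqslant X^{1/2},\qquad|q\theta-a|\leqslant X^{-1/2}.
\end{equation}
Divide the chosen points into $O(\log^2X)$ classes, according to the powers of two $Q$ and $U$ for which
\[
Q\leqslant q<2Q,\qquad U\leqslant\max(1,X|\beta|)<2U .
\]
Within a class, call $q$ \emph{heavy} if it is the denominator of at least $QUX^{-\delta}$ points of that class, and \emph{light} otherwise. A point and its cell are given the same name as their denominator.

\medskip
\noindent\emph{Heavy cells.} The number $J$ of heavy denominators in a class satisfies $JQU\leqslant KX^\delta\leqslant X^{1/2-\varepsilon/2}$. Each cell of the class lies within $3U/X$ of its fraction $a/q$. So Lemma \ref{arcs} lets us replace $S_g(\vartheta)$ by $\frac{\mu(q)}{\varphi(q)}I(\vartheta-a/q)$ on all the heavy cells, at a total cost of $O(X^{1-c})$. If $\vartheta\notin\M(R)$ then $q\max(1,X|\vartheta-a/q|)>R$, and by \eqref{smooth} this main term is $O(X/R)$. As $\Theta$ has measure at most $K/X$, the heavy cells contribute $O(X^{1-c}+KX/R^2)$.

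\medskip
Now let $\mathcal L$ be the set of light points in one class. It suffices to prove that
\begin{equation}\label{light}
\sum_{\theta\in\mathcal L}|S_g(\theta)|^2\ll X^{2-c}.
\end{equation}
With $V=X^{1/3}$, Vaughan's identity states that for integers greater than $V$
\[
\Lambda=\mu_{\leqslant V}*\log{}-\mu_{\leqslant V}*\Lambda_{\leqslant V}*1+\mu_{>V}*\Lambda_{>V}*1 .
\]
Split the middle term according to whether the argument of $\mu_{\leqslant V}*\Lambda_{\leqslant V}$ is at most $V$ or lies in $(V,V^2]$. This writes $S_g(\theta)$ as a sum of two Type I sums
\[
\sum_{m\leqslant X^{1/3}}a_m\sum_n(\log n)^jg(mn)e(mn\theta),\qquad j\in\{0,1\},
\]
and two Type II sums $\sum_{m,n}a_mb_ng(mn)e(mn\theta)$ in which $m,n\geqslant X^{1/3-\eta}$. All the coefficients are at most $X^{o(1)}$ in modulus.

\medskip
\noindent\emph{Type I sums.} By Poisson summation, the sum over $n$ is $O(X^{-10})$ unless $|m\theta-k|\leqslant mX^{2\eta-1}$ for some integer $k$. In that case \eqref{dirichlet} gives
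\[
|am-kq|\leqslant m|q\theta-a|+q|m\theta-k|<1 .
\]
Hence $k/m=a/q$, so that $q\mid m$ and $U\leqslant X^{2\eta}$. Estimating these terms trivially, we see that each Type I sum is $O(X^{1+3\eta}/(QU))$. Since $|\mathcal L|\leqslant Q^2UX^{-\delta}$, the contribution to \eqref{light} is $O(X^{2+6\eta-\delta})$, which is acceptable.

\medskip
\noindent\emph{Type II sums.} Split both variables into dyadic ranges, and let $m$ be the variable with the smaller range. By Fourier inversion for $u\mapsto g(e^u)$ we may write $g(x)=\int G(t)x^{it}\,dt$, with $\int|G|\ll X^\eta\log X$. This separates the variables. Since $2\eta<\delta$, it is enough to prove that
\begin{equation}\label{typeII}
\sum_{\theta\in\mathcal L}\Big|\sum_{M\leqslant m<2M}\ \sum_{n\leqslant2X/M}a_mb_ne(mn\theta)\Big|^2\leqslant X^{2-\delta+o(1)}
\end{equation}
whenever $|a_m|,|b_n|\leqslant1$ and $\frac12X^{1/3-\eta}\leqslant M\leqslant X^{1/2}$.

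Let $\nu(\theta,\theta')$ be the number of integer solutions $(m,m',k)$ of
\begin{equation}\label{relation}
|m\theta-m'\theta'-k|\leqslant M/X,\qquad M\leqslant m,m'<2M .
\end{equation}
Fix a Schwartz function $\Phi\geqslant0$, with $\Phi\geqslant1$ on $[0,2]$ and $\widehat\Phi$ supported in $[-1,1]$. If $\sum_\theta|z_\theta|^2=1$, then the Cauchy--Schwarz inequality and Poisson summation give
\begin{align*}
\Big|\sum_{\theta,m,n}z_\theta a_mb_ne(mn\theta)\Big|^2
&\ll\frac XM\sum_{n\in\mathbb Z}\Phi\Big(\frac{nM}X\Big)\Big|\sum_{\theta,m}z_\theta a_me(mn\theta)\Big|^2\\
&\ll\frac{X^2}{M^2}\sum_{\theta,\theta'}|z_\theta z_{\theta'}|\,\nu(\theta,\theta').
\end{align*}
As $\nu$ is symmetric, \eqref{typeII} will follow by duality once we show that, for each $\theta\in\mathcal L$,
\begin{equation}\label{rowsum}
\sum_{\theta'\in\mathcal L}\nu(\theta,\theta')\leqslant M^2X^{-\delta+o(1)}.
\end{equation}

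The solutions of \eqref{relation} give vectors of length $O(M)$ in the lattice
\[
\Gamma:=\{(m,m',X(m\theta-m'\theta'-k)):m,m',k\in\mathbb Z\},
\]
which has covolume $X$. We use the standard fact that a lattice of rank $r\leqslant3$ and covolume $\Delta$, which has $r$ independent vectors of length $O(M)$, has $O(M^r/\Delta)$ vectors of length $O(M)$. We divide the $\theta'$ according to the dimension of the space spanned by the solutions.

\emph{Dimension three.} Here $\nu(\theta,\theta')\ll M^3/X\leqslant M^2X^{-1/2}$. There are at most $K$ points $\theta'$, so the total is $O(M^2X^{-\varepsilon})$.

\emph{Dimension two.} The solutions span a plane $\ell m-\ell'm'-dk=0$, where $\ell,\ell',d$ are integers with no common factor. This linear form corresponds to the primitive vector $(\ell-d\theta,\,d\theta'-\ell',\,d/X)$ of the lattice dual to $\Gamma$. The covolume $\Delta$ of the part of $\Gamma$ in the plane is $X$ times the length of this vector, so
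\[
\Delta\geqslant\max\big(X|d\theta-\ell|,\ X|d\theta'-\ell'|,\ |d|\big),\qquad\nu(\theta,\theta')\ll M^2/\Delta .
\]
The $\theta'$ with $\Delta\geqslant\frac12X^{1/2}$ again contribute $O(M^2X^{-\varepsilon})$. Suppose that $\Delta<\frac12X^{1/2}$. Then $d\neq0$, and by \eqref{dirichlet}
\[
|q\ell-da|\leqslant q|d\theta-\ell|+|d||q\theta-a|<1 .
\]
Thus $\ell/d=a/q$. In the same way $\ell'/d=a'/q'$, the fraction attached to $\theta'$. It follows that $\operatorname{lcm}(q,q')$ divides $d$, and
\[
\Delta\geqslant|d|\max(1,X|\beta|)\geqslant\frac{Q^2U}{(q,q')}.
\]
Each $q'$ is light, so it belongs to fewer than $QUX^{-\delta}$ points $\theta'$. The total for these $\theta'$ is therefore
\[
\ll\frac{M^2X^{-\delta}}Q\sum_{q'<2Q}(q,q')\ll M^2X^{-\delta}\tau(q)\leqslant M^2X^{-\delta+o(1)}.
\]

\emph{Dimension one.} The solutions are positive multiples of one integer vector $(u,u',k_0)$, with $u>0$ and $\frac12<u'/u<2$. There are at most $2M/u$ of them. Dividing \eqref{relation} by the multiplier, which is at least $M/u$, gives $|u\theta-u'\theta'-k_0|\leqslant u/X$. So, for given $u$ and $u'$, the point $\theta'$ lies within $2/X$ of one of $u'$ points of $\mathbb R/\mathbb Z$. The points of $\mathcal L$ lie in distinct cells, and hence only $O(D^3)$ of them can arise with $D\leqslant u<2D$. Summing over powers of two $D$, we obtain a total
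\[
\ll\sum_D\frac MD\min(K,D^3)\ll MK^{2/3}\leqslant MX^{1/3-2\varepsilon/3}\ll M^2X^{\eta-2\varepsilon/3}.
\]

The three cases together prove \eqref{rowsum}, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Let $\mathcal I$ be the integral in the theorem, and recall that $\int_0^1|S|^2=N$. We may assume that $\varepsilon<\frac1{10}$, and we apply the results above with $\varepsilon/2$ in place of $\varepsilon$.

The set $\M(K^{1/2})$ has measure at most $2K/X$, so it contributes at most $2N^2/X\ll N/\log X$ to $\mathcal I$. Bounding the integrand by $|S|^2$ elsewhere, we deduce from Lemma \ref{major} that
\[
\mathcal I\leqslant N-\frac{N\log K}{2\log X}+O\Big(\frac N{\log X}\Big).
\]

For the lower bound, let $\Theta$ be the set on which $|S|^2>N^2/K$. By the large sieve, the sum of $|S|^2$ over any points from distinct cells is $O(XN)$. So $\Theta$ meets $O(K\log X)$ cells. Take $R=K^{1/2}\log^2X$. Proposition \ref{sparse} gives $\int_{\Theta\setminus\M(R)}|S|^2\ll X/\log^3X$. Using Lemma \ref{major} again, we find that
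\[
\mathcal I\geqslant N-\int_\Theta|S|^2\geqslant N-\frac{N\log K}{2\log X}-O\Big(\frac{N\log\log X}{\log X}\Big).
\]
Since $\log X=\log N+O(\log\log N)$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $H:=N/L$. By Parseval's identity,
\begin{equation}\label{fourier}
\frac{\Sigma^2(\alpha,L,N)}L=\frac1N\sum_{h\neq0}w_H(h)|S(h\alpha)|^2,\qquad w_H(h):=H\Big(\frac{\sin(\pi h/H)}{\pi h}\Big)^2 .
\end{equation}
We have $\sum_{h\neq0}w_H(h)=1-1/H$ and $w_H(h)\leqslant\min(1/H,H/h^2)$. So the number variance is an average of $|S|^2$ over about $H$ points. For most $\alpha$, these points miss the values of $|S|^2$ much larger than $NH$, and sample the much smaller values correctly. Since $NH=N^2/L$, Theorem \ref{mass} then gives the answer.

The sampling statement is a form of the divisor argument of Rudnick and Sarnak \cite{RS98}. Write $Z:=\exp((\log X)^{2/3})$.

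\begin{Lemma}\label{sample}
Let $1\leqslant H\leqslant X$, and suppose that $0\leqslant w(h)\leqslant\min(1/H,H/h^2)$ for all $h\neq0$. Let $f:\mathbb R/\mathbb Z\to\mathbb R$ have Lipschitz constant at most $X^4$. Then
\[
\int_0^1\Big|\sum_{h\neq0}w(h)\Big(f(h\alpha)-\int_0^1f\Big)\Big|^2d\alpha\ll\frac ZH\big(\Vert f\Vert_2^2+1\big).
\]
\end{Lemma}

\begin{proof}
The terms with $|h|>X^2$ have total weight $O(1/X)$, and the part of $f$ with frequencies $|k|>X^5$ has $L^2$ norm $O(1/X)$. We may discard both. What remains has mean zero, and its $n$th Fourier coefficient is $\sum_{hk=n}w(h)\widehat f(k)$, where $h$ and $k$ are restricted to the remaining ranges. In particular $|n|\leqslant X^7$.

Let $A:=\lceil\sqrt{\log X}\rceil$ and let $\tau_A$ be the $A$-fold divisor function. Since $\tau_A(p^j)\geqslant A$ for $j\geqslant1$, for $1\leqslant n\leqslant X^7$ we have
\[
\sum_{h\mid n}\frac1{\tau_A(h)}\leqslant\prod_{p^j\Vert n}\Big(1+\frac jA\Big)\leqslant e^{O(\sqrt{\log X})}.
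\]
Also $w(h)^2\leqslant1/(H|h|)$. The Cauchy--Schwarz inequality and Parseval's identity now bound the integral by
\[
e^{O(\sqrt{\log X})}\,\frac{\Vert f\Vert_2^2}H\sum_{h\leqslant X^2}\frac{\tau_A(h)}h\leqslant e^{O(\sqrt{\log X})}(1+2\log X)^A\,\frac{\Vert f\Vert_2^2}H\ll\frac ZH\Vert f\Vert_2^2 .\qedhere
\]
\end{proof}

All the functions to which we apply this lemma have Lipschitz constant $O(X^3)$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Write $\mathcal Af(\alpha):=\frac1N\sum_{h\neq0}w_H(h)f(h\alpha)$. Let $K_1:=LZ^2$ and $K_2:=\max(1,L/Z)$, and put $f:=|S|^2$ and $f_i:=\min(f,N^2/K_i)$. By \eqref{fourier},
\[
\frac{\Sigma^2(\alpha,L,N)}L=\mathcal Af_1+\mathcal A(f_2-f_1)+\mathcal A(f-f_2).
\]
Theorem \ref{mass}, with $\varepsilon/2$ in place of $\varepsilon$, shows that
\[
\frac1N\int_0^1f_i=v(L,N)+O((\log N)^{-1/3})\qquad(i=1,2).
\]
We have $\Vert f_1\Vert_2^2\leqslant N^3/K_1=N^2H/Z^2$. So by Lemma \ref{sample} the function $\mathcal Af_1$ has variance $O(1/Z)$, and it differs from $v(L,N)$ by $O((\log N)^{-1/3})$ in $L^1$. The function $\mathcal A(f_2-f_1)$ is non-negative, and its mean is $O((\log N)^{-1/3})$.

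Finally, $f-f_2$ is supported on a set of measure at most $1/(HZ)$. This follows from Markov's inequality if $K_2=L/Z$, and otherwise $f=f_2$. Hence, for $\alpha$ outside a set of measure $O(Z^{-1/2})$, the terms of $\mathcal A(f-f_2)$ with $|h|\leqslant HZ^{1/2}$ all vanish. The sum of the other terms is non-negative and has mean $O(Z^{-1/2})$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix a small $\lambda\in(0,\varepsilon/4)$. For each integer power $Y$ of $1+\lambda$, let $I_Y$ be the set of integers in $(Y,(1+\lambda)Y]$. We claim that for almost every $\alpha$, all large $N$, and all such $Y\in[N^{1/2+\varepsilon/2},N/\lambda]$,
\begin{equation}\label{blocks}
\frac1{|I_Y|}\sum_{h\in I_Y}|S_N(h\alpha)|^2\geqslant N\Big(1-\frac{\log(N/Y)}{2\log N}-\lambda\Big).
\end{equation}

Divide the integers in $[2^j,2^{j+1})$ into $O(2^{j\lambda/4})$ blocks, each of length at most $2^{j(1-\lambda/4)}$. Consider a block with first element $N_0$, and let $D(\theta)$ be the maximum of $|S_N(\theta)-S_{N_0}(\theta)|$ over $N$ in the block. The Rademacher--Menshov inequality gives
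\[
\int_0^1D^2\ll N_0^{1-\lambda/4}\log^2N_0=o(N_0).
\]
For $Y\in[N_0^{1/2+\varepsilon/2},2N_0/\lambda]$, put $T:=YN_0^{1-\lambda}$ and
\[
f:=\min(|S_{N_0}|^2,T),\qquad\tilde f:=\min(D^2,T).
\]
Both functions have squared $L^2$ norm at most $TN_0$. Apply Lemma \ref{sample} with $H=2Y$, and with $w$ equal to $1/(2Y)$ on $I_Y$ and to $0$ elsewhere. By Chebyshev's inequality, for $\alpha$ outside a set of measure $N_0^{-\lambda+o(1)}$ the averages of $f(h\alpha)$ and $\tilde f(h\alpha)$ over $I_Y$ are within $N_0/\log N_0$ of $\int f$ and $\int\tilde f$ respectively. For each $j$ there are $O_\lambda(j2^{j\lambda/4})$ choices of the block and of $Y$. By the Borel--Cantelli lemma, almost every $\alpha$ lies in only finitely many of the exceptional sets.

Theorem \ref{mass}, with $K=N_0^{1+\lambda}/Y\in[1,N_0^{1/2-\varepsilon/4}]$, gives
\[
\int_0^1f=N_0\Big(1-\frac{\log(N_0/Y)}{2\log N_0}-\frac\lambda2+o(1)\Big).
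\]
For every $N$ in the block we have $f^{1/2}\leqslant|S_N|+\tilde f^{1/2}$ pointwise, and $N\sim N_0$. So \eqref{blocks} follows from the triangle inequality in $\ell^2(I_Y)$.

Now let $1\leqslant L\leqslant N^{1/2-\varepsilon}$ and $H=N/L$. Every $Y\in[\lambda H,H/\lambda]$ lies in the range of \eqref{blocks} once $N$ is large, and satisfies $\log(N/Y)=\log L+O_\lambda(1)$. The terms of \eqref{fourier} are non-negative and even in $h$. Therefore
\[
\frac{\Sigma^2(\alpha,L,N)}L\geqslant\big(v(L,N)-\lambda-o(1)\big)\cdot2\sum_{\lambda H\leqslant Y\leqslant H/\lambda}|I_Y|\min_{h\in I_Y}w_H(h).
\]
The last sum is a Riemann sum for $\int_0^\infty(\sin(\pi u)/\pi u)^2\,du=\frac12$. The integrand and its derivative are $O(\min(1,u^{-2}))$, so the sum equals $\frac12+O(\lambda\log(1/\lambda))+o(1)$. Letting $\lambda\to0$ through a countable set proves (ii).
\end{proof}

For part (iii) we adapt the strategy of \cite{Wa18}, taking good approximations to $\alpha$ whose denominators have a prime factor of a prescribed size. We use the following theorem of Koukoulopoulos and Maynard.

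\begin{Theorem}[{\cite{KM20}}]\label{DS}
Let $\psi:\mathbb N\to[0,\infty)$ satisfy $\sum_r\varphi(r)\psi(r)/r=\infty$. Then for almost every $\alpha$ there are infinitely many coprime pairs $a,r$ with $|r\alpha-a|\leqslant\psi(r)$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Choose $\varepsilon\in(0,\frac1{10})$ with $\gamma_2\leqslant\frac12-\varepsilon$. For powers of two $N$ and $Q$ with $Q\leqslant N^{\gamma_2/2}$, let $\mathcal E(N,Q)$ be the set of $\theta=a/q+\beta$ such that $q\in[Q,2Q)$ is prime, $q\nmid a$, $|\beta|\leqslant1/(50X)$ and $|S(\theta)|<N/(4q)$. For these $\beta$ we have $|I(\beta)|\geqslant N/2$, and so
\[
\Big|S(\theta)-\frac{\mu(q)}{\varphi(q)}I(\beta)\Big|\geqslant\frac N{4q}.
\]
By Lemma \ref{arcs} with $U=1$, and \eqref{smooth}, the measure of $\mathcal E(N,Q)$ is $O(Q^2X^{1-c}/N^2)$. Hence the set of $\alpha$ with $h\alpha\in\mathcal E(N,Q)$ for some positive $h\leqslant N/Q^2$ has measure $O(X^{1-c}/N)$. This is summable over $N$ and $Q$. So we may assume that $\alpha$ lies in only finitely many of these sets.

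Choose $0<b_1<b_2<\frac13$ with
\[
\gamma_1<\frac{2b_1}{1+b_1}<\frac{2b_2}{1+b_2}<\gamma_2,
\]
and let $\mathcal B$ be the set of large integers $r$ which have a prime factor in $[r^{b_1},r^{b_2}]$. Each $r$ has at most $1/b_1$ such factors, so by Mertens' theorem $\mathcal B$ contains a positive proportion of every large dyadic interval. Since $r/\varphi(r)$ is bounded on average, the hypothesis of Theorem \ref{DS} holds for the function $\psi$ equal to $1/(r\log r\log\log r)$ on $\mathcal B$ and to $0$ elsewhere. So we may also assume that there are infinitely many $r\in\mathcal B$ with $|r\alpha-a|\leqslant\psi(r)$ and $(a,r)=1$.

Take a large such $r$, and write $r=hq$, where $q=r^b$ is prime and $b\in[b_1,b_2]$. Let $N$ be the largest power of two not exceeding $qr\log\log r/100$, and put $L:=N/(2h)$, so that $H=2h$. Then $L\asymp q^2\log\log r$, and
\[
\frac{\log L}{\log N}=\frac{2b}{1+b}+o(1)\in(\gamma_1,\gamma_2).
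\]
Since $X\sim N\log N$ and $\log N\leqslant\frac43\log r$, we have
\[
\Big|h\alpha-\frac aq\Big|\leqslant\frac{\psi(r)}q\leqslant\frac1{50X}.
\]
Moreover $q\leqslant N^{\gamma_2/2}$ and $h\leqslant N/q^2$. By the first paragraph, $|S(h\alpha)|\geqslant N/(4q)$. Keeping only this term of \eqref{fourier}, for which $w_H(h)=2/(\pi^2h)$, we conclude that
\[
\frac{\Sigma^2(\alpha,L,N)}L\gg\frac N{hq^2}\gg\log\log r .
\]
The right-hand side is unbounded, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{upper}}

Here we need only a lower bound for the mass of the major arcs. It comes from the inequality which underlies Montgomery's arithmetic form of the large sieve \cite[Chapter 3]{Mo71}.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $R:=L^{1/2}/\log N$. Let $\mathfrak N$ be the union of the arcs $|\theta-a/q|\leqslant(\log X)/X$ with $q\leqslant R$ and $(a,q)=1$. These arcs are disjoint, and their total measure is $O(1/(H\log^2N))$, where $H=N/L$.

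Let $S'$ be the sum $S$ with the primes up to $R$ omitted, so that $\Vert S-S'\Vert_2^2\leqslant R=o(N)$. For $q\leqslant R$, the evaluation of the Ramanujan sum gives
\[
\sum_{(a,q)=1}S'\Big(\frac aq+\beta\Big)=\mu(q)S'(\beta).
\]
By the Cauchy--Schwarz inequality,
\[
\int_{\mathfrak N}|S'|^2\geqslant\sum_{q\leqslant R}\frac{\mu(q)^2}{\varphi(q)}\int_{|\beta|\leqslant(\log X)/X}|S'(\beta)|^2\,d\beta .
\]
For any fixed $B$, the prime number theorem and partial summation show that
\[
S'(\beta)=\frac1{\log X}\int_0^Xe(\beta x)\,dx+o(N)\qquad(|\beta|\leqslant B/X).
\]
As $B$ is arbitrary, the integral over $\beta$ is at least $(1-o(1))X/\log^2X$. Hence $\int_{\mathfrak N}|S|^2\geqslant(\frac\gamma2-o(1))N$.

Let $G_N$ be the set of $\alpha$ such that $h\alpha\notin\mathfrak N$ for all $0<|h|\leqslant H\log N$. Its measure is $1-O(1/\log N)$. For these $h$,
\[
\int_{G_N}|S(h\alpha)|^2\,d\alpha\leqslant N-\int_{\mathfrak N}|S|^2\leqslant\Big(1-\frac\gamma2+o(1)\Big)N .
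\]
For the other $h$ the integral is at most $N$, and their total weight in \eqref{fourier} is $O(1/\log N)$. Integrating \eqref{fourier} over $G_N$ completes the proof.
\end{proof}

\end{document}
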